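\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\vc}[1]{\mathbf{#1}}
\newcommand{\vg}[1]{\boldsymbol{#1}}
\newcommand{\mt}[1]{\mathsf{#1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dx}{\,\mathrm d\vc x}
\newcommand{\Do}{D_{\mathrm{out}}}
\newcommand{\Wt}{\widetilde W}
\newcommand{\Tn}{Ti\textsubscript{74}Nb\textsubscript{23}Al\textsubscript{3}}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\tr}{tr}
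\DeclareMathOperator{\Div}{div}

\title{On the stability of non stress-free martensitic junctions with finite elastic moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Incompatible martensitic plates in \Tn{} meet in so-called $V_{II}$ junctions. Della Porta modelled these junctions by plastic slip and gave sufficient conditions for their local stability when the elastic moduli are infinite. The effect of elastic strains was left open. We allow a finite modulus $\kappa$ and work on a class of bounded domains, with no boundary conditions. For nondegenerate junctions we find the exact threshold for stability as $\kappa\to\infty$. It is the sum of an explicit number and a multiple of a limit load. If it is positive and the plastic energy is locally convex, nearby deformations of low energy converge to rigid motions of the junction. If it is negative, kink bands lower the energy by an amount independent of $\kappa$. For infinite moduli we give a necessary and sufficient condition for the rigidity of the plastic zone. In the model for \Tn{} we verify all hypotheses without numerics. With a quadratic plastic energy and plastic sectors of comparable volume, the observed junctions are stable and the unobserved ones are unstable, although all of them are stable for infinite moduli.
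\end{abstract}

\section{Introduction}
When a shape memory alloy is cooled, its cubic parent phase, austenite, gives way to several variants of a less symmetric phase, martensite. In the nonlinear elasticity theory of Ball and James \cite{BJ87}, two homogeneously deformed regions can share a planar interface only if their deformation gradients differ by a matrix of rank at most one. In \Tn{} single variants are compatible with austenite, and grow as plates with gradients of the form $\mt 1+\vc a\otimes\vc n$. The gradients of two different plates differ by a matrix of rank two. Nevertheless the plates are seen to meet along sharp interfaces \cite{Inamura,BDI}. In a $V_{II}$ junction the interfaces with austenite are stress-free, and the misfit lies between the two plates.

Della Porta \cite{DP} described $V_{II}$ junctions by letting each plate slip on one slip system in a sector adjacent to the junction plane. His main result \cite[Thm.~5.1]{DP} states that, under hypotheses of local rigidity, separation and transversality, such a junction is a strict weak local minimiser on $\R^3$, modulo rigid motions. The energy there is elastically rigid, that is, infinite unless the elastic part of the gradient lies exactly on a well. The result holds for every increasing plastic energy, because no nearby deformation of finite energy can change the slip. For \Tn{} the hypotheses were checked partly numerically. Two families of stable junctions were found, of which only one is observed. Local stability in the presence of small elastic strains is raised as an open direction in \cite[Sec.~7]{DP}.

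This question is not a routine perturbation. A sequence with vanishing elastic strain can converge to a deformation which the rigid model forbids, since fine kink bands shorten the slip lines on average. The mechanism is known from the relaxation of single-slip plasticity by Conti and Theil \cite{CT}. For one slip system, the limit of large moduli was studied by Conti, Dolzmann and Kreisbeck \cite{CDK11,CDK13}. Compatibility between differently oriented slip systems in two dimensions was studied by Engl and Kreisbeck \cite{EK}. Conti and Ortiz \cite{CO} showed that, in linearised kinematics, laminates of single slips reproduce multislip plasticity. We use ideas from \cite{CT,CO}, together with the plane strain theorem of Ball and James \cite{BJ91}, which is also the main tool in \cite{DP}.

The aim of this work is to decide which $V_{II}$ junctions remain stable when the elastic modulus $\kappa$ is large but finite. We show that in the limit $\kappa\to\infty$ the plastic zone has exactly one soft mode, in which kink bands in both plates shorten the junction line. The energy of this mode per unit amplitude is
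\[
\Lambda+f'(0)\,\ell .
\]
Here $f$ is the plastic energy, $\Lambda$ is an explicit expression in the first two derivatives of $f$ at the two slips, and $\ell\ge0$ is a limit load for the material around the plastic zone. Our main result, Theorem \ref{main}, states that a nondegenerate junction is stable if this number is positive and $f$ is convex near the two slips, and unstable if it is negative. In particular, the hypotheses of \cite{DP} do not guarantee stability once elastic strains are allowed.

The paper is organised as follows. Section \ref{model} introduces the model. In Section \ref{rigid} we characterise the junctions whose plastic zone is rigid for infinite moduli (Theorem \ref{rigidthm}), and we identify the soft mode. In Section \ref{lam} we construct laminates for body centred cubic slip. Section \ref{stab} contains the main theorem. In Section \ref{appl} we apply it to all the junctions of \cite[Thm.~6.1]{DP}, over the whole parameter range considered there, and compare with experiments. Section \ref{concl} lists what remains open.

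\section{A model with plastic shears and finite elastic moduli}\label{model}
Let $\mathcal M$ be a finite set of positive definite symmetric matrices, consisting of the stretch tensors of the variants and of $\mt 1$. We count austenite among the wells, since otherwise a junction has infinite energy. Let $\mathcal S$ be a finite set of pairwise non-parallel slip systems $\mt S=\vg\phi\otimes\vg\psi\ne\mt 0$, with $\vg\phi\cdot\vg\psi=0$. Let $f\colon[0,\infty)\to[0,\infty)$ be continuous and strictly increasing, with $f(0)=0$. From Section \ref{lam} on we also assume that $\mathcal S$ contains the twelve $\{110\}\langle111\rangle$ systems, and that $f'(0):=\lim_{s\to0^+}f(s)/s$ exists and is finite.

Let $W_0\colon\R^{3\times3}\to[0,\infty]$ be any continuous, frame-indifferent function which vanishes exactly on $\bigcup_{\mt V\in\mathcal M}SO(3)\mt V$ and satisfies $\liminf_{|\mt F|\to\infty}W_0(\mt F)>0$. For $\kappa\in(0,\infty]$ we set, with $\infty\cdot0=0$,
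\[
W_\kappa(\mt F)=\inf_{t\in\R,\ \mt S\in\mathcal S}\bigl\{\kappa W_0\bigl(\mt F(\mt 1-t\mt S)\bigr)+f(|t|)\bigr\},\qquad I_\kappa(\vg\rho)=\int_\Omega W_\kappa(\nabla\vg\rho)\dx .
\]
The rigid model of \cite{DP} is $W:=W_\infty$, $I:=I_\infty$. Clearly $W_\kappa\le W$, and $W_\kappa$ is upper semicontinuous for $\kappa<\infty$. Moreover
\begin{equation}\label{liminfW}
W(\mt F)\le\liminf_h W_{\kappa_h}(\mt F_h)\qquad\text{if }\mt F_h\to\mt F,\quad\det\mt F>0,\quad\kappa_h\to\infty .
\end{equation}
Indeed, if the energies are bounded, almost optimal elastic parts approach the wells. The slips are then bounded and we can pass to the limit.

\begin{definition}\label{junction}
Let five half-planes with common edge $\R\vc e$, $|\vc e|=1$, divide $\R^3$ into open sectors $\Omega_0,\Omega_3,\Omega_1,\Omega_2,\Omega_4$, in this cyclic order, with $\Omega_1$ and $\Omega_2$ of opening less than $\pi$. A \emph{$V_{II}$ junction} is a continuous one-to-one map with $\vc y(\vc x)=\mt F_j\vc x$ in $\Omega_j$, where
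\[
\mt F_0=\mt 1,\qquad \mt F_{i+2}\in SO(3)\mt V_i,\qquad \mt F_i=\mt F_{i+2}(\mt 1+\bar t_i\mt S_i)\qquad(i=1,2),
\]
with $\mt V_i\in\mathcal M$, $\mt S_i=\vg\phi_i\otimes\vg\psi_i\in\mathcal S$, $\bar t_i\ne0$ and $\rank(\mt F_3-\mt F_4)=2$. It has the \emph{separation property} if, for $i=1,2$, every representation $\mt F_i=\mt R\mt V(\mt 1+t\mt S)$ with $\mt R\in SO(3)$, $\mt V\in\mathcal M$, $\mt S\in\mathcal S$ has $\mt V=\mt V_i$ and $\mt S=\mt S_i$.
\end{definition}

This is \cite[Defs.~5.1, 5.2]{DP}, without the requirement of local rigidity. The convexity of $\Omega_1,\Omega_2$ is also used in the proof given there. By continuity, $\mt F_j\vc e=\vc e$ for all $j$, and the interface between $\Omega_i$ and $\Omega_{i+2}$ lies in the slip plane $\vg\psi_i^\perp$. Throughout, $i\in\{1,2\}$ and $j\in\{0,\dots,4\}$. A \emph{rigid motion of} $\vc y$ is a map $\mt R\vc y+\vc d$ with $\mt R\in SO(3)$, $\vc d\in\R^3$.

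We work in the deformed configuration. Set $\mathcal C_j=\vc y(\Omega_j)$. We call $\mathcal P=\overline{\mathcal C_1\cup\mathcal C_2}$ the plastic wedge and $\mathcal O=\R^3\setminus\mathcal P$ the outer wedge. The junction half-plane between $\mathcal C_1$ and $\mathcal C_2$ is $\{\xi\vc e+\eta\vg\tau:\eta>0\}$ for a unit vector $\vg\tau\perp\vc e$, and we put $\vc m=\vc e\times\vg\tau$. Write
\[
\mt F_i\mt S_i\mt F_i^{-1}=L_i\,\vc s_i\otimes\vg\nu_i,\qquad L_i>0,\quad|\vc s_i|=|\vg\nu_i|=1,\quad\vg\nu_i\cdot\vg\tau>0,
\]
and define
\[
\vc w_i=\vc s_i\times\vg\nu_i,\quad p_i=\vc s_i\cdot\vc e,\quad q_i=\vc s_i\cdot\vg\tau,\quad\mu_i=\vg\nu_i\cdot\vg\tau,\quad f_i(t)=f(|\bar t_i+t/L_i|).
\]
We have $\vg\nu_i\cdot\vc e=0$ and $|\vc w_i\cdot\vc m|=|p_i|\mu_i$. So $p_i\neq0$ means that $\vc w_i$ is transversal to the junction plane. As $\mt F_i^{-1}\vc w_i$ is parallel to $\mt V_i^2\vg\phi_i\times\vg\psi_i$, this is the transversality hypothesis of \cite[Thm.~5.1]{DP}.

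To a competitor $\vg\rho$ we associate $\vc v=\vg\rho\circ\vc y^{-1}$. Its rigid energy density in $\mathcal C_j$ is $\Wt_j(\mt G)=W(\mt G\mt F_j)/\det\mt F_j$. For $\mt G$ near $\mt 1$, $\Wt_j(\mt G)<\infty$ implies $\det\mt G=1$. The set $\{W<\infty\}$ is a finite union of closed sets, one for each pair $(\mt V,\mt S)$. Hence, under the separation property and for $\mt G$ near $\mt 1$,
\begin{equation}\label{Ki}
\Wt_i(\mt G)<\infty\iff\mt G\in K_i:=\{\mt R(\mt 1+t\,\vc s_i\otimes\vg\nu_i):\mt R\in SO(3),\ t\in\R\},
\end{equation}
and in this case $\Wt_i(\mt G)=f_i(t)/\det\mt F_i$.

\begin{definition}\label{admissible}
Let $p_1p_2\ne0$. A domain $\Omega$ is \emph{admissible} if $D:=\vc y(\Omega)$ satisfies:
\begin{enumerate}[(a)]
\item $D=\{\mathcal N<1\}$, where $\mathcal N$ is Lipschitz, positively one-homogeneous and positive away from $\vc 0$;
\item every point of $D\cap\mathcal C_i$ is joined to the junction half-plane by a segment in $D$ parallel to $\vc w_i$.
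\end{enumerate}
We write $D_j=D\cap\mathcal C_j$ and $\Do=D\cap\mathcal O$, and $\Sigma$ for the part of the junction half-plane in $D$.
\end{definition}

Condition (b) is the one proposed in \cite[Rem.~5.5]{DP}. It holds, for instance, if $\mathcal N(\xi\vc e+\eta\vg\tau+r\vc w_i)=\max\{|\xi|,\eta,|r|/\sigma_i\}$ on $\mathcal C_i$, for any $\sigma_1,\sigma_2>0$. The sets $D$, $D_i$ and $\Do$ are star-shaped with respect to a ball, so they are bounded Lipschitz domains.

We use standard facts on gradient Young measures, in particular that minors commute with taking barycentres \cite{Mu}. We also use the rigidity estimate of \cite{FJM}: on a bounded Lipschitz domain,
\begin{equation}\label{FJM}
\min_{\mt R\in SO(3)}\|\nabla\vc v-\mt R\|_{L^2}\le C\|\dist(\nabla\vc v,SO(3))\|_{L^2}.
\end{equation}

\section{A rigidity result for two plane strains}\label{rigid}
Weak limits of gradients in $K_i$ lie in the larger set
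\[
\hat K_i=\{\mt G:\det\mt G=1,\ \mt G^T\mt G\vc w_i=\vc w_i,\ |\mt G\vc s_i|\le1\}.
\]
Every $\mt G\in\hat K_i$ equals $\mt R\mt M_i(A,B)$ with $\mt R\in SO(3)$, $A=1-|\mt G\vc s_i|^2\ge0$, $B=\mt G\vc s_i\cdot\mt G\vg\nu_i$ and
\[
\mt M_i(A,B)=\alpha\,\vc s_i\otimes\vc s_i+\alpha^{-1}(B\vc s_i+\vg\nu_i)\otimes\vg\nu_i+\vc w_i\otimes\vc w_i,\qquad\alpha=\sqrt{1-A}.
\]
The set $K_i$ corresponds to $A=0$, $B=t$. The next lemma transports the gradient to the junction plane, as in \cite{DP}. Its first assertion is a case of the theorem of \cite{BJ91}, and we include the short proof.

\begin{lemma}\label{transport}
Let $p_1p_2\ne0$, and let $D$ be as in Definition \ref{admissible} or $D=\R^3$. Let $\vc v$ be locally Lipschitz on $D\cap\mathcal P$, with $|\nabla\vc v-\mt 1|\le\frac12$ and $\nabla\vc v\in\hat K_i$ a.e.\ in $D_i$. Then $\nabla\vc v\,\vc w_i$ is a constant vector $\vc z_i$ in $D_i$. There are maps $\mt G_i\colon\Sigma\to\hat K_i$ with $\nabla\vc v(\vc x+r\vc w_i)=\mt G_i(\vc x)$ a.e.\ in $D_i$, and $\mt G_1(\vc x)=\mt G_2(\vc x)$ on $\vc m^\perp$ for a.e.\ $\vc x\in\Sigma$.
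\end{lemma}
\begin{proof}
On a ball in $D_i$ the map $\vc v$ is bi-Lipschitz. The function $\varphi=\vc w_i\cdot\vc v^{-1}$ satisfies $(\nabla\varphi)\circ\vc v=\nabla\vc v^{-T}\vc w_i=\nabla\vc v\,\vc w_i$, which is a unit vector. Since $\vc v$ preserves volume, $\int\nabla\varphi\cdot\nabla\eta=\int\vc w_i\cdot\nabla(\eta\circ\vc v)=0$ for every test function $\eta$. So $\varphi$ is harmonic, and $0=\Delta|\nabla\varphi|^2=2|\nabla^2\varphi|^2$. As $D_i$ is connected, $\nabla\vc v\,\vc w_i$ is constant. Therefore $\vc v(\vc x+r\vc w_i)=\vc v(\vc x)+r\vc z_i$ with $\vc x\in\Sigma$, and every point of $D_i$ has this form. We let $\mt G_i(\vc x)$ be the tangential derivative of $\vc v|_\Sigma$ on $\vc m^\perp$, and $\mt G_i(\vc x)\vc w_i=\vc z_i$.
\end{proof}

The matrices $\mt M_1(A_1,B_1)$ and $\mt M_2(A_2,B_2)$ agree on $\vc m^\perp$ up to a rotation if and only if they induce the same metric there. The $\vc e\vc e$, $\vc e\vg\tau$ and $\vg\tau\vg\tau$ components of $\mt M_i^T\mt M_i-\mt 1$ are
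\[
-A_ip_i^2,\qquad -A_ip_iq_i+B_ip_i\mu_i,\qquad -A_iq_i^2+2B_iq_i\mu_i+\mu_i^2\frac{A_i+B_i^2}{1-A_i}.
\]
Let $p_1p_2\neq0$ and $\chi_i=q_i/p_i$. Call the common values of the first two components $-c$ and $\gamma$. The compatibility conditions become
\begin{equation}\label{compat}
A_i=\frac c{p_i^2},\qquad B_i=\frac{\gamma+c\chi_i}{p_i\mu_i},\qquad T_1(c,\gamma)=T_2(c,\gamma),
\end{equation}
where
\[
T_i(c,\gamma)=2\chi_i\gamma+c\chi_i^2+\frac{c\mu_i^2+(\gamma+c\chi_i)^2}{p_i^2-c}.
\]
We first consider infinite moduli. The following result turns the sufficient conditions of \cite[Thms.~5.1, 5.2]{DP} into an explicit criterion, which is also necessary for the rigidity of the plastic zone.

\begin{theorem}\label{rigidthm}
Let $\vc y$ be a $V_{II}$ junction with the separation property. The following are equivalent:
\begin{enumerate}[(a)]
\item $p_1p_2\ne0$ and $(p_1,q_1)\ne\pm(p_2,q_2)$;
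\item for some $\eps>0$, every locally Lipschitz $\vg\rho$ on $\overline{\Omega_1\cup\Omega_2}$ with $W(\nabla\vg\rho)<\infty$ and $|\nabla\vg\rho-\nabla\vc y|\le\eps$ a.e.\ is a rigid motion of $\vc y$.
\end{enumerate}
If they hold and such a map $\vg\rho$ is defined on $\R^3$, then $W(\nabla\vg\rho)\ge W(\nabla\vc y)$ a.e., with equality a.e.\ only for rigid motions of $\vc y$.
\end{theorem}
\begin{proof}
\emph{Sufficiency.} By \eqref{Ki} and Lemma \ref{transport}, \eqref{compat} holds a.e.\ on $\Sigma$ with $c=0$ and $\gamma$ small. Thus $2\chi_1\gamma+\gamma^2/p_1^2=2\chi_2\gamma+\gamma^2/p_2^2$. By (a) these two polynomials differ, so $\gamma=0$ if $\eps$ is small. Hence $\nabla\vc v\in SO(3)$ a.e.\ in $\mathcal P$, and $\vc v$ is a rigid motion there by \eqref{FJM}. Outside $\Omega_1\cup\Omega_2$ we have $W(\nabla\vc y)=0$, and $W(\nabla\vg\rho)=0$ forces $\nabla\vc v\in SO(3)$. This gives the last assertion.

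\emph{Necessity.} If $p_1p_2\ne0$ and $(p_1,q_1)=\pm(p_2,q_2)$, then \eqref{compat} holds with $c=0$ for every $\gamma$. This gives piecewise linear maps violating (b).

Suppose now that $p_1=0$; the case $p_2=0$ is the same. Then $\vc w_1=\pm\vc e$. Choose the sign of $\vc s=\pm\vc s_1$ so that $\vc s$ points along the face of $\mathcal C_1$ in the slip plane. Use coordinates $(x_1,x_2)$ along $(\vc s,\vg\nu_1)$, centred at $\vg\nu_1+r\vc s$ with $r$ large. For small $\theta>0$ put $T=\tan(\theta/2)$, $T'=\tan\theta$. The lines $x_1=\eta_lx_2$, with
\[
(\eta_1,\eta_2,\eta_3)=(T,\ 2T-T',\ 3T-2T'),
\]
divide $\{x_2<0\}$ into four sectors. On these, from left to right, let $\nabla\vc v=\mt R_{\theta_l}(\mt 1+t_l\vc s\otimes\vg\nu_1)$, where $\mt R_\theta$ turns $\vc s$ towards $\vg\nu_1$ by the angle $\theta$, and
\[
(\theta_l)_{l=0}^3=(0,-\theta,\theta,0),\qquad(t_l)_{l=0}^3=(0,\ -2T,\ 2T'-2T,\ 2T'-4T).
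\]
We have $\eta_l+t_l=-(\eta_l+t_{l-1})=\tan\frac{\theta_l-\theta_{l-1}}2$, which is the condition for continuity across the $l$-th line. The map extends continuously as the identity to $\{x_2\ge0\}$. For large $r$ it is the identity near the junction half-plane, so we may extend it as the identity to $\mathcal C_2$. It violates (b) as $\theta\to0$.
\end{proof}

We now turn to the relaxed sets $\hat K_i$.

\begin{definition}
A $V_{II}$ junction is \emph{nondegenerate} if
\[
p_1p_2\ne0,\qquad\det(\vc s_1,\vc s_2,\vc m)\ne0,\qquad\det(\vc w_1,\vc w_2,\vc m)\ne0 .
\]
\end{definition}

The second condition says $\chi_1\ne\chi_2$. By the implicit function theorem, the small solutions of \eqref{compat} then form a smooth curve parametrised by $c$, on which
\begin{equation}\label{bi}
B_i=b_ic+O(c^2),\qquad b_i=\frac{\gamma_*+\chi_i}{p_i\mu_i},\qquad\gamma_*=-\frac{\varpi_1-\varpi_2}{2(\chi_1-\chi_2)},\qquad\varpi_i=\chi_i^2+\frac{\mu_i^2}{p_i^2}.
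\end{equation}
Write $\mt M_i(c)$ for the matrices along this curve. Let $\mt R(c)$ be the rotation with $\mt M_1(c)=\mt R(c)\mt M_2(c)$ on $\vc m^\perp$. The \emph{soft mode} is the map
\[
\vc v_c(\vc x)=\mt M_1(c)\vc x\ \text{ in }\mathcal C_1,\qquad\vc v_c(\vc x)=\mt R(c)\mt M_2(c)\vc x\ \text{ in }\mathcal C_2 .
\]
It satisfies $|\vc v_c(\vc e)|^2=1-c$, and its gradients lie in $\hat K_1$, $\hat K_2$ precisely when $c\ge0$.

\begin{proposition}\label{soft}
Let $\vc y$ be nondegenerate. If $\vc v$ is as in Lemma \ref{transport} and $\|\nabla\vc v-\mt 1\|_{L^\infty}$ is small enough, then $\vc v=\mt R\vc v_c+\vc d$ in $D\cap\mathcal P$, for constants $c\ge0$, $\mt R\in SO(3)$ and $\vc d\in\R^3$.
\end{proposition}
\begin{proof}
At a.e.\ $\vc x\in\Sigma$ the pair $(\mt G_1,\mt G_2)$ is a rotation of $(\mt M_1(c),\mt R(c)\mt M_2(c))$, for some small $c=c(\vc x)\ge0$. Hence
\[
\vc z_1\cdot\vc z_2=\Theta(c(\vc x)),\qquad\text{where }\Theta(c):=\vc w_1\cdot\mt R(c)\vc w_2 .
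\]
If $\Theta'(0)\ne0$, then $c(\vc x)$ is constant. The rotation is constant too, since it is determined by the images $\vc z_1,\vc z_2$ of two independent vectors.

It remains to show that $\Theta'(0)\ne0$. Let $\mt H_1=\mt M_1'(0)$ and $\mt H_2=\mt M_2'(0)+\mt R'(0)$. These matrices are traceless and agree on $\vc m^\perp$, so $\mt H_1-\mt H_2=\vc b\otimes\vc m$ with $\vc b\cdot\vc m=0$. Both $\mt M_i'(0)$ and its transpose annihilate $\vc w_i$, and $\mt R'(0)$ is skew. Therefore
\[
\Theta'(0)=\vc w_1\cdot\mt H_2\vc w_2=-(\vc b\cdot\vc w_1)(\vc m\cdot\vc w_2),\qquad\Theta'(0)=-\vc w_2\cdot\mt H_2\vc w_1=(\vc b\cdot\vc w_2)(\vc m\cdot\vc w_1).
\]
If $\Theta'(0)=0$, then $\vc b$ is orthogonal to $\vc w_1,\vc w_2,\vc m$, so $\vc b=\vc 0$. The traceless symmetric matrix $\sym\mt H_1=\sym\mt H_2$ then annihilates $\vc w_1$ and $\vc w_2$, so it vanishes. This contradicts $\vc e\cdot\mt H_1\vc e=-\frac12$.
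\end{proof}

We extend $\vc v_c$ to a volume preserving, piecewise linear map on $\R^3$. Choose unit vectors $\vc r_0,\dots,\vc r_n\perp\vc e$, $n\geq2$, whose half-planes divide $\mathcal O$ into sectors of opening less than $\pi/2$ and include all its interfaces. The values of $\vc v_c$ at $\vc e,\vc r_0,\vc r_n$ are given, and we require
\[
\det\bigl(\vc v_c(\vc e),\vc v_c(\vc r_{l-1}),\vc v_c(\vc r_l)\bigr)=\det(\vc e,\vc r_{l-1},\vc r_l),\qquad l=1,\dots,n .
\]
For $l\le n-2$ we solve this successively, with $\vc v_c(\vc r_l)$ a multiple of $\vc r_l$. The last two equations are independent linear equations for $\vc v_c(\vc r_{n-1})\in\vc e^\perp$. The extension is smooth in $c$, so
\begin{equation}\label{ustar}
\nabla\vc v_c=\mt 1+c\nabla\vc u_*+O(c^2),\qquad\det\nabla\vc v_c=1,\qquad\Div\vc u_*=0,
\end{equation}
where $\vc u_*=\partial_c\vc v_c|_{c=0}$ is Lipschitz.

\section{Laminates of plastic shears}\label{lam}
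The soft mode strains the outer sectors, and we need the cost of this strain. By a \emph{laminate} we mean a probability measure obtained from a Dirac mass by finitely many splittings of an atom along a rank-one segment. We write $B_r$ for the ball of radius $r$ about $\mt 1$.

\begin{lemma}\label{hull}
Let $\mt F$ be invertible and $K=\{\mt R(\mt 1+t\mt F\mt S\mt F^{-1}):\mt R\in SO(3),\,t\in\R,\,\mt S\in\mathcal S\}$. For every $r>0$ there is $r'>0$ such that each $\mt G\in SL(3)\cap B_{r'}$ is the barycentre of a laminate supported in $K\cap B_r$.
\end{lemma}
\begin{proof}
Call a class of matrices \emph{good} if the statement holds for its members. Below, all auxiliary matrices and rotations tend to $\mt 1$ with the given matrix.

We use the following splitting. Let $\beta,\beta'$ be smooth functions vanishing at $\mt 1$. Suppose that $\mt N_\pm$ are traceless rank-one matrices with $\pm D\beta(\mt 1)[\mt N_\pm]\,D\beta'(\mt 1)[\mt N_\pm]>0$. For $\mt G$ near $\mt 1$, each of $\beta,\beta'$ has one small zero on each line $t\mapsto\mt G(\mt 1+t\mt N_\pm)$. On one of the two lines, $t=0$ lies between these zeros. So $\mt G$ lies on a rank-one segment joining $\{\beta=0\}$ to $\{\beta'=0\}$.

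Let $\vc a_1,\dots,\vc a_4$ be unit vectors along the images under $\mt F$ of the four $\langle111\rangle$ directions. Any three of them are independent. Let $\vc k_{ln}$ be a unit normal to $\Pi_{ln}=\operatorname{span}(\vc a_l,\vc a_n)$. Then $K$ contains all the shears $\mt 1+t\vc a_l\otimes\vc k_{ln}$.

\emph{Step 1.} The matrices $\mt 1+\vc a_l\otimes\vc k$ with $\vc k\perp\vc a_l$ are good, and so are $\mt 1+\vc b\otimes\vc k_{ln}$ with $\vc b\in\Pi_{ln}$. Indeed, each is the midpoint of two rank-one connected shears in $K$.

\emph{Step 2.} Suppose that $\vc a_l\cdot\vc a_n\ne0$. Write $\Pi=\Pi_{ln}$, $\vc k=\vc k_{ln}$ and $\vc b^\perp=\vc k\times\vc b$. We claim that the plane strains, that is the $\mt G\in SL(3)$ with $\mt G\Pi=\Pi$ and $\mt G\vc k=\vc k$, are good. Split with $\beta=|\mt G\vc a_l|^2-1$, $\beta'=|\mt G\vc a_n|^2-1$ and $\mt N=\vc b\otimes\vc b^\perp$, for unit $\vc b\in\Pi$. The product of the derivatives is $\sin2\theta\sin2(\theta-\theta_0)$, where $\theta$ and $\theta_0$ are the angles from $\vc a_l$ to $\vc b$ and to $\vc a_n$. It takes both signs, because $\theta_0\notin\frac\pi2\mathbb Z$. The end points are rotations of $\mt 1+t\vc a_l\otimes\vc a_l^\perp$ and $\mt 1+t'\vc a_n\otimes\vc a_n^\perp$, which are good by Step 1.

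It follows that $\mt 1+\vc b\otimes(t\vc b^\perp+t'\vc k)$ is good for all unit $\vc b\in\Pi$. It is the midpoint of $\mt 1+2t\vc b\otimes\vc b^\perp$ and $\mt 1+2t'\vc b\otimes\vc k$.

\emph{Step 3.} For the same $\vc k$, the $\mt G\in SL(3)$ with $|\mt G^{-T}\vc k|=1$ are good. Up to a rotation, $\mt G=\mt A+\vc z\otimes\vc k$, with $\mt A$ a plane strain and $\vc z\in\Pi$. There are unit vectors $\vc b_\pm\in\Pi$ with $|\mt A\vc b_\pm|=1$, whose angle tends to $\pi/2$ as $\mt A\to\mt 1$. Write $\vc z=\vc z_++\vc z_-$ with $\vc z_\pm\parallel\mt A\vc b_\pm$. Then $\mt G$ is the midpoint of the rank-one connected matrices $\mt A+2\vc z_\pm\otimes\vc k$. These are rotations of the matrices found at the end of Step 2.

\emph{Step 4.} No $\vc a_l$ is orthogonal to the other three. Hence Step 3 applies to two non-parallel normals $\vc k,\vc k'$. Split with $\beta=|\mt G^{-T}\vc k|^2-1$ and $\beta'=|\mt G^{-T}\vc k'|^2-1$. Take $\mt N_\pm=\vc a\otimes\vc n_\pm$, where $\vc a\notin\operatorname{span}(\vc k,\vc k')$, $\vc a\cdot\vc k=\vc a\cdot\vc k'=1$, and
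\[
\vc n_\pm\cdot\vc a=0,\qquad\vc n_\pm\cdot\vc k=1,\qquad\vc n_\pm\cdot\vc k'=\pm1 .
\]
The product of the derivatives is $\pm4$, and the end points are good by Step 3.
\end{proof}

The $\{110\}\langle111\rangle$ systems span the traceless matrices. So for $j\in\{0,3,4\}$ we can define a seminorm, the least total slip which produces a given deviatoric strain:
\[
g_j(\mt H)=\frac1{\det\mt F_j}\min\Bigl\{\sum_{\mt S\in\mathcal S}|t_{\mt S}|:\ \sum_{\mt S\in\mathcal S}t_{\mt S}\sym(\mt F_j\mt S\mt F_j^{-1})=\sym\mt H-\tfrac13(\tr\mt H)\mt 1\Bigr\}.
\]
We write $g(\vc x,\cdot)=g_j$ for $\vc x\in\mathcal C_j$. The next proof adapts the idea of \cite{CO} of concentrating each slip in a small volume fraction.

\begin{lemma}\label{gauge}
Fix $j\in\{0,3,4\}$ and a small $r>0$. Let $\Phi(\mt G)$ be the infimum of $\int\Wt_j\,\mathrm d\pi$ over laminates $\pi$ with barycentre $\mt G$ and support in $B_r$. Then
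\[
\Phi(\mt G)\le f'(0)\,g_j(\mt G-\mt 1)+o(|\mt G-\mt 1|)\qquad\text{as }\mt G\to\mt 1\text{ in }SL(3).
\]
\end{lemma}
\begin{proof}
By Lemma \ref{hull}, $\Phi$ is bounded near $\mt 1$ in $SL(3)$. It is convex along the lines $t\mapsto\mt G(\mt 1+t\mt N)$, for $\mt N$ traceless of rank one, so it is uniformly Lipschitz along them. Products of eight fixed one-parameter groups $\mt 1+t\mt N$ give coordinates on $SL(3)$ near $\mt 1$. Hence $\Phi$ is Lipschitz near $\mt 1$ in $SL(3)$.

Fix a small $\delta>0$, and let $\mt N=\pm\mt F_j\mt S\mt F_j^{-1}$, $0\le t\le\delta$. For $\mt G'\in SL(3)$ near $\mt 1$, convexity and the Lipschitz bound give
\[
\Phi(\mt G'(\mt 1+t\mt N))\le\Phi(\mt G')+\frac t\delta\,\Phi(\mt G'(\mt 1+\delta\mt N))\le\Phi(\mt G')+\frac t\delta\Bigl(\frac{f(\delta)}{\det\mt F_j}+C|\mt G'-\mt 1|\Bigr).
\]
Let $\mt H=\mt G-\mt 1$, so that $\tr\mt H=O(|\mt H|^2)$, and let $(t_{\mt S})$ be optimal for $g_j(\mt H)$. There is a rotation $\mt R=\mt 1+O(|\mt H|)$ with
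\[
\mt G=\mt R\prod_{\mt S}(\mt 1+t_{\mt S}\mt F_j\mt S\mt F_j^{-1})+O(|\mt H|^2).
\]
Starting from $\Phi(\mt R)=0$ and adding one factor at a time, we obtain $\Phi(\mt G)\le\delta^{-1}f(\delta)g_j(\mt H)+C_\delta|\mt H|^2$. Now let $\mt H\to\mt 0$ and then $\delta\to0$.
\end{proof}

\begin{lemma}\label{realise}
Let $\vc v$ be Lipschitz and piecewise $C^1$ on $D$, and let $h$ be bounded and piecewise continuous. Suppose that, for every $j$ and a.e.\ $\vc x\in D_j$, $\nabla\vc v(\vc x)$ is the barycentre of a laminate $\pi_{\vc x}$ supported in $B_r$ with $\int\Wt_j\,\mathrm d\pi_{\vc x}\le h(\vc x)$. Then, for every $\kappa<\infty$,
\[
\inf\bigl\{I_\kappa(\tilde{\vc v}\circ\vc y):\ \|\nabla\tilde{\vc v}-\mt 1\|_{L^\infty(D)}\le2r\bigr\}\le\int_Dh\dx .
\]
\end{lemma}
\begin{proof}
By \cite[Lemma 3.2]{MS}, a laminate is realised on any cube by a Lipschitz map with the affine boundary values of its barycentre. The gradient of this map lies in arbitrarily small neighbourhoods of the atoms, with the prescribed volume fractions. Fix $\eta>0$, and recall that $W_\kappa\le W$ is upper semicontinuous. For a.e.\ $\vc x$ and every small enough cube $Q$ centred at $\vc x$, we can therefore modify $\vc v$ inside $Q$ so that its gradient stays in $B_{2r}$ and its energy in $Q$ is at most $\int_Q(h+\eta)$. Vitali's covering theorem concludes the proof.
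\end{proof}

\section{Stability of $V_{II}$ junctions}\label{stab}
For finite $\kappa$ one cannot expect $\vc y$ itself to be a minimiser, since a small elastic strain can relieve some of the slip. The question is whether the gain in energy and the change in shape disappear as $\kappa\to\infty$. Let
\[
\mathcal A_\eps=\{\vg\rho\in W^{1,\infty}(\Omega;\R^3):\|\nabla\vg\rho-\nabla\vc y\|_{L^\infty}\le\eps\}.
\]
No boundary conditions are imposed.

\begin{definition}\label{stable}
A junction $\vc y$ is \emph{elastically stable} on $\Omega$ if there is $\eps>0$ such that, for all $\vg\rho_h\in\mathcal A_\eps$ and all $\kappa_h\in(0,\infty]$ with $\kappa_h\to\infty$:
\begin{enumerate}[(S1)]
\item $\liminf_hI_{\kappa_h}(\vg\rho_h)\ge I(\vc y)$;
\item if $\limsup_hI_{\kappa_h}(\vg\rho_h)\le I(\vc y)$, the $L^\infty$ distance of $\vg\rho_h$ from the rigid motions of $\vc y$ tends to zero.
\end{enumerate}
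It is \emph{elastically unstable} on $\Omega$ if, for every $\eps>0$, $\ \sup_{\kappa<\infty}\inf_{\mathcal A_\eps}I_\kappa<I(\vc y)$.
\end{definition}

\begin{remark}
Taking $\kappa_h=\infty$ shows that an elastically stable junction is a strict weak local minimiser of $I$, modulo rigid motions. Stability also gives a uniform energy barrier. For each $\delta>0$ there is $\eta>0$ such that, for all large $\kappa$, every $\vg\rho\in\mathcal A_\eps$ at distance at least $\delta$ from the rigid motions of $\vc y$ has $I_\kappa(\vg\rho)\ge I_\kappa(\vc y)+\eta$.
\end{remark}

With $b_i$ as in \eqref{bi} and $\vc u_*$ as in \eqref{ustar}, define
\begin{align}
\Lambda&=\sum_{i=1}^2|\Omega\cap\Omega_i|\Bigl(b_if_i'(0)+\frac{f_i''(0)}{2p_i^2}\Bigr),\label{Lambda}\\
\ell&=\inf\Bigl\{\int_{\Do}g(\vc x,\nabla\vc u)\dx:\ \vc u\in H^1(D;\R^3),\ \Div\vc u=0,\ \vc u=\vc u_*\text{ in }D\cap\mathcal P\Bigr\}.\label{ell}
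\end{align}
In $\Lambda$, the first term accounts for the change of the mean slip and the second for its oscillation in the kink bands. The number $\ell\in[0,\infty)$ is the value of a convex problem of limit analysis, and does not depend on $f$ or $W_0$.

The proof of stability has two ingredients. Proposition \ref{soft} reduces the plastic zone to the single parameter $c$. In the outer sectors, the failure of linearised incompressibility is quadratic and lies in the Hardy space, so it can be removed at negligible cost. The result reads as follows.

\begin{theorem}\label{main}
Let $\vc y$ be a nondegenerate $V_{II}$ junction with the separation property, let $\Omega$ be admissible, and let $f$ be $C^2$ near $|\bar t_1|$ and $|\bar t_2|$.
\begin{enumerate}[(i)]
\item If $\Lambda+f'(0)\ell>0$ and $f$ is convex near $|\bar t_1|$ and $|\bar t_2|$, then $\vc y$ is elastically stable on $\Omega$. If also $f''(|\bar t_i|)>0$ for $i=1,2$, the convergence in \textup{(S2)} holds in $H^1$ as well.
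\item If $\Lambda+f'(0)\ell<0$, or if $f''(|\bar t_i|)<0$ for some $i$, then $\vc y$ is elastically unstable on $\Omega$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\vc b\perp\vc e$ be the unit vector bisecting $\mathcal O$. Since $\mathcal O$ is a Lipschitz epigraph in the direction $\vc b$, there is a closed circular cone $\Gamma$ about $\vc b$ with $\overline{\mathcal O}+\Gamma\subset\overline{\mathcal O}$.

\medskip\noindent\textbf{Proof of (i).} Constants $C$ are independent of $\eps$ and of the sequence. We write $o(1)$ for quantities which tend to zero with $\eps$, uniformly in the sequence. It suffices to show that every sequence with bounded energies has a subsequence with the required properties.

\emph{Step 1: the limit.} After translations and passing to a subsequence, $\vc v_h=\vg\rho_h\circ\vc y^{-1}$ converges uniformly to some $\vc v$, and $\nabla\vc v_h$ generates a Young measure $\pi_{\vc x}$ supported in $B_{C\eps}$. Let $\av\cdot$ denote the average with respect to $\pi_{\vc x}$. By \eqref{liminfW} and compactness, any continuous function below $W$ is eventually below $W_{\kappa_h}+\eta$ near the $\mt F_j$, for each $\eta>0$. As $W$ is lower semicontinuous,
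\begin{equation}\label{lsc}
\liminf_hI_{\kappa_h}(\vg\rho_h)\ge\sum_{i=1}^2\int_{D_i}\av{\Wt_i}\dx+m,\qquad m:=\sum_{j=0,3,4}\int_{D_j}\av{\Wt_j}\dx .
\end{equation}
Thus $\pi_{\vc x}$ is supported in $SL(3)$, so $\det\nabla\vc v=1$. In $D_i$ it is supported in $K_i$.

On $K_i$ we have $|\mt G\vc w_i|=|(\cof\mt G)\vc w_i|=|\mt G\vc s_i|=1$. As in the two-well problem \cite{BJ92}, the barycentre $\bar{\mt G}=\nabla\vc v(\vc x)$ satisfies
\[
|\bar{\mt G}\vc w_i|\le1,\qquad|(\cof\bar{\mt G})\vc w_i|\le1,\qquad\bar{\mt G}\vc w_i\cdot(\cof\bar{\mt G})\vc w_i=\det\bar{\mt G}=1,\qquad|\bar{\mt G}\vc s_i|\le1 .
\]
So $\bar{\mt G}\vc w_i=\bar{\mt G}^{-T}\vc w_i$ is a unit vector and $\bar{\mt G}\in\hat K_i$. Also $\mt G\vc w_i=\bar{\mt G}\vc w_i$ for $\pi_{\vc x}$-a.e.\ $\mt G$, by strict convexity of the ball. By Proposition \ref{soft}, after a rigid motion close to a translation,
\[
\vc v=\vc v_c\quad\text{in }D\cap\mathcal P,\qquad0\le c\le C\eps .
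\]

\emph{Step 2: the plastic zone.} In $D_i$ write $\bar{\mt G}=\bar{\mt R}\mt M_i(A_i,B_i)$ and $\alpha=\sqrt{1-A_i}$. For $\pi_{\vc x}$-a.e.\ $\mt G$ we have $\bar{\mt R}^T\mt G=\mt R_\theta(\mt 1+t\vc s_i\otimes\vg\nu_i)$, where $\mt R_\theta$ is a rotation about $\vc w_i$ and $|t|\le C\eps$. We average the $\vc s_i\vc s_i$ entry and the sum of the $\vc s_i\vg\nu_i$ and $\vg\nu_i\vc s_i$ entries, and apply Jensen's inequality to $|\mt G\vg\nu_i|^2=1+t^2$. This gives
\begin{equation}\label{moments}
\av{\cos\theta}=\alpha,\qquad\av{t\cos\theta}=B_i/\alpha,\qquad\av{t^2}\ge A_i=c/p_i^2 .
\end{equation}
Hence $|\av t-B_i/\alpha|\le C\eps(1-\alpha)$, and $|\av t-b_ic|\le C\eps c$ by \eqref{bi}. Let $d_i=\min_{|t|\le C\eps}f_i''$. Then $d_i\ge0$ and $d_i=f_i''(0)-o(1)$. Taylor's formula yields
\begin{equation}\label{inner}
\sum_i\int_{D_i}\av{\Wt_i}\ge I(\vc y)+\sum_i\int_{D_i}\frac{f_i'(0)\av t+\frac12d_i\av{t^2}}{\det\mt F_i}\ge I(\vc y)+c\,(\Lambda-o(1)).
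\end{equation}

\emph{Step 3: the outer sectors.} We claim that
\begin{equation}\label{outer}
m\ge c\,(f'(0)\ell-o(1)).
\end{equation}
We may assume $f'(0)>0$ and $c>0$. For $j\in\{0,3,4\}$ and $\mt G\in B_{C\eps}$,
\begin{equation}\label{pointwise}
\dist(\mt G,SO(3))\le C\,\Wt_j(\mt G),\qquad f'(0)g_j(\mt G-\mt 1)\le(1+o(1))\Wt_j(\mt G)+C|\mt G-\mt 1|^2 .
\end{equation}
Indeed, suppose that $\Wt_j(\mt G)$ is finite and that the optimal decomposition uses the well of $\mt F_j$. Then $\mt G=\mt R(\mt 1+t\mt F_j\mt S\mt F_j^{-1})$ with $|t|\le C|\mt G-\mt 1|$. Expanding $\mt G^T\mt G$ gives $\sym(\mt G-\mt 1)=t\sym(\mt F_j\mt S\mt F_j^{-1})+O(|\mt G-\mt 1|^2)$, and \eqref{pointwise} follows. If another well is used, the slip is bounded away from zero and \eqref{pointwise} is trivial for small $\eps$.

Apply \eqref{FJM} to $\vc v_h$ on $\Do$ and pass to the limit. We find a rotation $\mt Q$ with
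\begin{equation}\label{FJMout}
\int_{\Do}\av{|\mt G-\mt Q|^2}\le C\int_{\Do}\av{\dist^2(\mt G,SO(3))}\le C\eps m .
\end{equation}
On the planar faces $D\cap\partial\mathcal P$ we have $\vc v=\vc v_c$. A rotation is determined by its action on a plane, so the trace and Poincar\'e inequalities give $|\mt Q-\mt 1|^2\le CX$, where $X:=\eps m+c^2$. Hence $\int_{\Do}\av{|\mt G-\mt 1|^2}\le CX$. By \eqref{pointwise} and Jensen's inequality,
\begin{equation}\label{gbound}
f'(0)\int_{\Do}g(\vc x,\nabla\vc v-\mt 1)\le(1+o(1))m+CX .
\end{equation}

We now construct a competitor for \eqref{ell}. The field $\vg\zeta=\vc v-\vc v_c$ vanishes in $D\cap\mathcal P$, so $\|\vg\zeta\|_{H^1(D)}^2\le CX$. Extend it outside $D$ by $(2-\mathcal N(\vc x))_+\,\vg\zeta(\vc x/\mathcal N(\vc x)^2)$. The extension has compact support, vanishes in all of $\mathcal P$, and satisfies $\|\nabla\vg\zeta\|_{L^2}^2\le CX$ and $\|\nabla\vg\zeta\|_{L^\infty}\le C$. From $\det\nabla\vc v=\det\nabla\vc v_c=1$ we get
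\[
\Div\vg\zeta=k_1+k_2\quad\text{in }D,\qquad k_1:=-\tr\cof\nabla\vg\zeta-\det\nabla\vg\zeta,\qquad|k_2|\le Cc\,|\nabla\vg\zeta| .
\]
Here $k_1$ is defined on $\R^3$, and we set $k_2=0$ outside $D$. Both vanish in $\mathcal P$, and $\|k_2\|_{L^2}\le CX$. By \cite{CLMS}, the scalar product of a curl-free and a divergence-free field in $L^2(\R^3)$ lies in the Hardy space $\mathcal H^1$, with norm at most $C$ times the product of their norms. Each term of $k_1$ is such a product, so $\|k_1\|_{\mathcal H^1}\le CX$.

We invert the divergence with a conic kernel of Bogovskii type (see \cite{IMOT}). Let $\vc K(\vc x)=\omega(\vc x/|\vc x|)\,\vc x/|\vc x|^3$, where $\omega$ is smooth on the unit sphere, supported in $\Gamma$ and of integral one. Then $\Div\vc K=\delta_{\vc 0}$. The distribution $\nabla\vc K$ is homogeneous of degree $-3$ and smooth away from $\vc 0$. Convolution with it is therefore bounded on $L^2$, and from $\mathcal H^1$ to $L^1$ \cite{St}. Thus $\vg\eta=\vc K*(k_1+k_2)$ belongs to $H^1(D)$, vanishes in $\mathcal P$, and satisfies
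\[
\Div\vg\eta=\Div\vg\zeta\quad\text{in }D,\qquad\|\nabla\vg\eta\|_{L^1(D)}\le CX .
\]
So $\vc u_*+(\vg\zeta-\vg\eta)/c$ is admissible in \eqref{ell}. With \eqref{ustar} this gives
\[
c\,\ell\le\int_{\Do}g(\vc x,\nabla\vc v-\mt 1)+CX .
\]
Together with \eqref{gbound} and $c\le C\eps$, this proves \eqref{outer}.

\emph{Step 4: conclusion.} By \eqref{lsc}, \eqref{inner} and \eqref{outer},
\[
\liminf_hI_{\kappa_h}(\vg\rho_h)\ge I(\vc y)+c\,\bigl(\Lambda+f'(0)\ell-o(1)\bigr).
\]
Fix $\eps$ so that the bracket is positive. This proves (S1). Under the hypothesis of (S2) we get $c=0$, and then $m=0$ by \eqref{lsc} and \eqref{inner}. So $\pi_{\vc x}$ is supported in $SO(3)$ in $\Do$. The first inequality in \eqref{FJMout}, which holds for any value of $f'(0)$, shows that $\pi_{\vc x}=\delta_{\mt Q}$ there. As $\vc v$ is the identity on $D\cap\mathcal P$, it is the identity on $D$. This proves (S2). If $d_1,d_2>0$, then \eqref{moments} and \eqref{inner} force $t=\theta=0$ a.e. Hence $\pi_{\vc x}=\delta_{\mt 1}$ throughout $D$, and the gradients converge in $L^2$.

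\medskip\noindent\textbf{Proof of (ii).} Fix $\eps$, and choose $r$ so small that $|\nabla\tilde{\vc v}-\mt 1|\le2r$ implies $\tilde{\vc v}\circ\vc y\in\mathcal A_\eps$. If $f''(|\bar t_i|)<0$, apply Lemma \ref{realise} to the identity map. In $D_i$ use the laminate with equal weights at $\mt 1\pm t\vc s_i\otimes\vg\nu_i$, for small $t\neq0$, and elsewhere use $\delta_{\mt 1}$. This lowers the energy by an amount independent of $\kappa$.

Suppose now that $\Lambda+f'(0)\ell<0$. Let $\vc u$ be almost optimal in \eqref{ell} and put $\vg\xi=\vc u-\vc u_*$. We dilate $\vg\xi$ slightly, translate it in the direction $\vc b$, and mollify it. This changes it arbitrarily little in $H^1(D)$. So we may assume that $\vg\xi$ is smooth and divergence-free near $\overline D$, vanishes near $\overline D\cap\mathcal P$, and satisfies
\[
\Lambda':=\Lambda+f'(0)\int_{\Do}g(\vc x,\nabla\vc u_*+\nabla\vg\xi)\dx<0 .
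\]
For small $c>0$, let $\vc v$ be $\vc v_c$ followed by the flow of $\vg\xi$ for time $c$. Then $\vc v=\vc v_c$ in $D\cap\mathcal P$, $\det\nabla\vc v=1$, and $\nabla\vc v=\mt 1+c(\nabla\vc u_*+\nabla\vg\xi)+O(c^2)$. In $\Do$, Lemma \ref{gauge} provides laminates of energy at most $cf'(0)g(\vc x,\nabla\vc u_*+\nabla\vg\xi)+o(c)$, uniformly in $\vc x$.

In $D_i$ we use kink bands, as in \cite{CT}. On the rank-one line $\mt G(\sigma)=\mt M_i(c)(\mt 1+\sigma\vg\nu_i\otimes\vc s_i)$, the determinant and the vectors $\mt G\vg\nu_i$, $\mt G\vc w_i$ are constant. Since $|\mt M_i(c)\vc s_i|<1$, the equation $|\mt G(\sigma)\vc s_i|=1$ has two roots of opposite signs, of size $O(\sqrt c)$. They give two matrices in $K_i$, and hence a laminate with barycentre $\mt M_i(c)$; for $i=2$ we rotate it by $\mt R(c)$. The slips are the values of $\mt G\vc s_i\cdot\mt G\vg\nu_i$, which is affine in $\sigma$. Therefore
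\[
\av t=B_i=b_ic+O(c^2),\qquad t^2=|\mt M_i(c)\vg\nu_i|^2-1=\frac c{p_i^2}+O(c^2).
\]
The total energy of these laminates in $D_1\cup D_2$ is at most $I(\vc y)+c\Lambda+o(c)$. By Lemma \ref{realise},
\[
\inf_{\mathcal A_\eps}I_\kappa\le I(\vc y)+c\Lambda'+o(c)\qquad\text{for every }\kappa<\infty,
\]
where the error term does not depend on $\kappa$. We conclude by fixing a small $c$.
\end{proof}

\section{$V_{II}$ junctions in \Tn}\label{appl}
We take the model of \cite[Sec.~6]{DP}. For $\lambda\in(1,\sqrt2)$, let $\mt U_1$ have eigenvalues $\lambda^{-1},1,\lambda$ with eigenvectors $(1,0,0)$, $(0,1,-1)$, $(0,1,1)$. The six variants are the conjugates of $\mt U_1$ under the cubic group. The set $\mathcal S$ consists of the $48$ body centred cubic slip systems, written with primitive integer vectors. For \Tn{}, $\lambda\approx1.033$.

Let $x=\pm\lambda/\sqrt2$, and set
\begin{gather*}
\vc a=\frac{2x^2-1}{2(2x^2+1)}(2x,1,1),\qquad\vc n=(-1/x,1,1),\\
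\vg\psi=(1,1,0),\qquad\vg\phi_1=(-1,1,1),\qquad\vg\phi_2=(-1,1,-1).
\end{gather*}
With the reflection $\mt Q=\mt 1-\vg\psi\otimes\vg\psi$, we take
\[
\mt F_3=\mt 1+\vc a\otimes\vc n\in SO(3)\mt U_1,\qquad\mt F_4=\mt Q\mt F_3\mt Q,\qquad\mt S_i=\vg\phi_i\otimes\vg\psi,
\]
\[
\bar t_1=\frac{(1-x)(2x^2-1)(3-2x)}{2\Delta},\qquad\bar t_2=\frac{(1-x)(2x^2-1)(1+2x)}{2\Delta},
\]
where $\Delta=-4x^4+10x^3+4x^2+3x-1$. For $x>0$ this is the first junction in case (b) of \cite[Thm.~6.1]{DP}. For $x<0$ it is the mirror image of the first junction in case (a). The other six junctions listed there are obtained by exchanging the last two coordinates, or by the reflection which exchanges the two plates. These symmetries preserve $W$. So $x>0$ represents cases (b), (d), and $x<0$ represents cases (a), (c).

\begin{theorem}\label{TiNb}
For every $\lambda\in(1,\sqrt2)$, these junctions are nondegenerate and have the separation property. In particular Theorem \ref{rigidthm}(a) holds. Moreover, for admissible $\Omega$:
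\begin{enumerate}[(i)]
\item Let $x>0$. Suppose that, near $|\bar t_1|$ and $|\bar t_2|$, $f$ is $C^2$ and $6sf''(s)\ge f'(s)$. Then the junction is elastically stable on $\Omega$. This includes $f(s)=s^n$ for every real $n\ge7/6$.
\item Let $x<0$ and $f(s)=s^2$. If $|\Omega\cap\Omega_2|\le\frac43|\Omega\cap\Omega_1|$, the junction is elastically unstable on $\Omega$.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem \ref{TiNb}}
Put $\xi=|x|\in(1/\sqrt2,1)$ and
\begin{gather*}
M=8x^4+2x^2+1,\qquad N=3x^2+2x+1,\qquad Z=1+2x(1+x)^2,\\
P_1=1-4x^3,\qquad P_2=4x^2+2x+1 .
\end{gather*}
Then $M,N,Z,P_2>0$ and $xP_1<0$. For $x>0$ we have $\Delta-M\ge3x-2$, and for $x<0$ we have $-\Delta-M\ge3\xi(2\xi^2-2\xi+1)$. So
\begin{equation}\label{DM}
x\Delta>0,\qquad|\Delta|>M .
\end{equation}
For $x<0$ we also use $P_2\le3\xi$, which follows from $3\xi-P_2=(1-\xi)(4\xi-1)$.

\paragraph{Geometry and nondegeneracy.}
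The junction line has direction $\vc e=(-x,x,-1-x)/\sqrt N$. The slips satisfy
\[
\bar t_1\vg\phi_1-\bar t_2\vg\phi_2=-\frac{\vc n\cdot\vg\psi}{\vg\psi\cdot\mt F_3^{-1}\vg\psi}\,(\vc a+\mt Q\vc a),
\]
which is equivalent to $\mt F_1^{-1}\vg\psi=\mt F_2^{-1}\vg\psi$. So the deformed junction plane is spanned by $\vc e$ and $\vg\psi$. Up to replacing $\vc y(\vc x)$ by $-\vc y(-\vc x)$, we have $\vg\tau=\vg\psi/\sqrt2$. The plastic sectors fill the half-space $\{\vc x\cdot\vg\psi>0\}$, and the planes $\vc n^\perp$, $(\mt Q\vc n)^\perp$ divide the opposite half-space into three sectors. No sector degenerates for $\lambda\in[1,\sqrt2)$, and $\vc y$ is the identity at $\lambda=1$. By continuity of the winding number about $\R\vc e$, $\vc y$ is one-to-one.

Let $\delta=\vc a\cdot\vg\psi=\frac{(2x^2-1)(2x+1)}{2(2x^2+1)}\ne0$. Since $\mt F_3^{-1}=\mt 1-\vc a\otimes\vc n$, we compute
\begin{gather*}
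\mt F_i\vg\phi_i\cdot\vc e=\frac{P_i}{2x\sqrt N},\qquad\mt F_1\vg\phi_1\cdot\vg\psi=\frac{\delta(2x+1)}x,\qquad\mt F_2\vg\phi_2\cdot\vg\psi=-\frac\delta x,\\
\mt F_i^{-T}\vg\psi\cdot\vg\psi=\frac\Delta{2x(2x^2+1)},\qquad|\mt F_i^{-T}\vg\psi|^2=\frac M{4x^2}.
\end{gather*}
Hence $p_i,q_i\ne0$ and $\mu_1=\mu_2=:\mu$, with $1-\mu^2=2\delta^2N/M$. Moreover
\begin{gather*}
p_i^2L_i^2=\frac{MP_i^2}{16x^4N},\qquad p_i\mu L_i=\frac{P_i\Delta}{4x^2(2x^2+1)\sqrt{2N}},\\
\chi_1+\chi_2=\frac{4xN\delta\sqrt{2N}}{P_1P_2},\qquad\chi_1-\chi_2=\frac{2Z\delta\sqrt{2N}}{P_1P_2}\ne0 .
\end{gather*}
As $\vc s_i$ and $\vc e$ are orthogonal to $\vg\nu_i$, we have $q_i^2=(1-p_i^2)(1-\mu^2)$ and $\vc w_i\parallel\vc e-p_i\vc s_i$. So the projection of $\vc w_i$ on the junction plane is parallel to $\chi_i\vc e-(1-\mu^2)\vg\tau$. Both determinant conditions therefore follow from $\chi_1\ne\chi_2$.

\paragraph{Separation property.}
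Let $h=M/(2\lambda^2)$, so that $h>2>2\lambda^{-2}$. Let $\mt V$ be a variant and $\vg\phi'$ a $\langle111\rangle$ direction. Up to sign, there are three $\langle110\rangle$ vectors $\vc k\perp\vg\phi'$. Two of the numbers $|\mt V^{-1}\vc k|^2$ equal $h$, and the third is $2$ or $2\lambda^{-2}$. The position and the value of the third determine $\mt V$.

Since $\mt Q\mt F_2\mt Q=\mt F_3(\mt 1-\bar t_2\mt S_2)$, it suffices to treat $\mt F=\mt F_3(\mt 1+\frac\sigma2\mt S_i)$, with $\sigma=2\bar t_1$ for $i=1$ and $\sigma=-2\bar t_2$ for $i=2$. For a $\langle110\rangle$ vector $\vc k$,
\[
|\mt F^{-T}\vc k|=|\mt U_1^{-1}\vc k|\ \text{ if }\vc k\cdot\vg\phi_i=0,\qquad|\mt F^{-T}\vc k|=|\mt U_1^{-1}(\vc k-\sigma\vg\psi)|\ \text{ if }\vc k\cdot\vg\phi_i=2 .
\]
We claim that $|\mt F^{-T}\vc k|^2\ne h$ for the three vectors of the second kind. With $\vartheta=(\lambda^2-1)/M$, the roots of the three quadratic equations in $\sigma$ are
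\begin{align*}
&0,\quad1,\quad-(2\lambda^2+3)\vartheta,\quad-(4\lambda^2+2)\vartheta,\quad-(4\lambda^2+2)\vartheta-2/h&&(i=1),\\
&0,\quad1,\quad-(2\lambda^2-1)\vartheta,\quad-(4\lambda^2+2)\vartheta,\quad-(2\lambda^2-1)\vartheta-1&&(i=2).
\end{align*}
For $i=2$ we have $\sigma=-(2\lambda^2-1)\vartheta\,\frac{(1-x)M}{(2x-1)\Delta}$, and the fraction lies in $(0,1)$ by \eqref{DM}. For $i=1$ and $x>0$ we have $0<\sigma<1$. For $i=1$ and $x<0$,
\[
-\frac\sigma\vartheta=2\lambda^2+3+\frac{4\xi(2\xi-1)P_2}{|\Delta|}\in(2\lambda^2+3,\ 4\lambda^2+2),
\]
because $4\xi P_2\le12\xi^2<(2\xi+1)M$. This proves the claim.

Suppose that $\mt F=\mt R\mt V(\mt 1+t\vg\phi'\otimes\vg\psi')$. Then $|\mt F^{-T}\vc k|=|\mt V^{-1}\vc k|$ for all $\vc k\perp\vg\phi'$. Assume first that $\mt V$ is a variant. If $\vg\phi'\nparallel\vg\phi_i$, only one of the three $\langle110\rangle$ vectors orthogonal to $\vg\phi'$ is orthogonal to $\vg\phi_i$. By the claim, the value $h$ occurs at most once, a contradiction. If $\vg\phi'\parallel\vg\phi_i$, the three values give $\mt V=\mt U_1$. Then $\mt R\mt U_1^{-1}$ and $\mt F_3^{-T}$ agree on $\vg\phi_i^\perp$, so $\mt R\mt U_1=\mt F_3$ and the slip systems coincide.

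Finally, if $\mt V=\mt 1$, all three values equal $2$. Looking at the vectors orthogonal to both $\vg\phi'$ and $\vg\phi_i$, we find $i=1$ and $\vg\phi'\parallel(1,1,1)$. But the values at $(-1,1,0)$ and $(-1,0,1)$ differ by $2\sigma\ne0$. The separation property follows.

\paragraph{The sign of $\Lambda$.}
Here $\varpi_i=\mu^2+\chi_i^2/(1-\mu^2)$, so $\gamma_*=-(\chi_1+\chi_2)/(2(1-\mu^2))$. With the upper sign for $i=1$,
\[
\gamma_*+\chi_i=\frac{\sqrt{2N}M\mu^2}{\delta P_1P_2}(-x\pm Y),\qquad Y:=\frac{Z(1-\mu^2)}{2N\mu^2}>0 .
\]
Substituting in \eqref{Lambda}, and writing $r_i=2\bar t_ip_i^2L_ib_i$, we obtain
\begin{equation}\label{LambdaTi}
\Lambda=\frac{8x^4N}M\sum_{i=1}^2\frac{|\Omega\cap\Omega_i|}{P_i^2}\Bigl(f''(|\bar t_i|)+r_i\frac{f'(|\bar t_i|)}{|\bar t_i|}\Bigr),
\end{equation}
\[
r_1=\frac{M(1-x)(3-2x)(Y-x)}{2x^2(2x+1)P_2},\qquad r_2=-\frac{M(1-x)(x+Y)}{2x^2P_1}.
\]

Let $x>0$. Then $r_2>0$. We have $(1-x)(3-2x)<\frac12$ and
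\[
2x(2x+1)P_2-3M\ge8x^3+2x^2+2x-3>0,
\]
so $r_1>-\frac16$. Under the hypothesis of (i), $f$ is convex near both slips and $f'(|\bar t_i|)>0$. Both terms in \eqref{LambdaTi} are then positive, and Theorem \ref{main}(i) applies.

Let $x<0$. We have $(1+\xi)(3+2\xi)\ge10\xi$, $M\ge8\xi^4+3\xi^2\ge9\xi^3$ and $(2\xi-1)P_2\le3\xi^3$. Also $M\le2\xi P_1+1$ and $2\xi P_1>3$. Therefore
\[
r_1\le-\frac{(1+\xi)(3+2\xi)}{2\xi}\cdot\frac M{(2\xi-1)P_2}\le-15,\qquad r_2\le\frac{M(1+\xi)}{2\xi P_1}\le\frac83 .
\]
Finally $5P_2-3P_1=2(1-\xi)(6\xi^2-4\xi+1)\ge0$. For $f(s)=s^2$, \eqref{LambdaTi} is thus at most a positive multiple of
\[
-14\,|\Omega\cap\Omega_1|+\frac{25}9\cdot\frac{11}3\,|\Omega\cap\Omega_2| ,
\]
which is negative under the hypothesis of (ii). Since $f'(0)=0$, Theorem \ref{main}(ii) applies.\qed

\subsection{Comparison with experimental results}
According to the data reported in \cite[Table 1]{DP}, $V_{II}$ junctions occur in \Tn{} for the pairs of plates with $x>0$. The pairs with $x<0$ form junctions of a different type, called $V_I$. In the rigid model both families are locally stable, and in \cite{DP} they are distinguished by comparing their amounts of slip and their dislocation densities.

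With finite moduli, stability itself distinguishes them. For $f(s)=s^2$, the observed family is stable on every admissible domain. The unobserved family is unstable whenever the two plastic sectors have equal volume, and more generally as in Theorem \ref{TiNb}(ii). This agreement depends on the choice of $f$ and $\Omega$; for other choices the outcome is given by \eqref{LambdaTi} and \eqref{ell}.

\section{Concluding remarks}\label{concl}
Theorem \ref{main} gives the exact threshold for the stability of nondegenerate $V_{II}$ junctions under small elastic strains. It does not cover the borderline case $\Lambda+f'(0)\ell=0$, nor the case in which $f''(|\bar t_i|)=0$ and $f$ is not locally convex. Degenerate junctions are treated only for infinite moduli, and the necessity in Theorem \ref{rigidthm} concerns the plastic zone alone. The separation property remains a hypothesis in general, although we have proved it for the junctions of Section \ref{appl}.

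Our lower bound uses compactness and gives no rate in $\kappa$. We do not claim that $I_\kappa$ attains its infimum on $\mathcal A_\eps$. Finally, as in \cite{DP}, the competitors are close to the junction in $W^{1,\infty}$, which fixes the interfaces. It would be interesting to let the interfaces move, and to find a corresponding criterion for $V_I$ junctions.

\end{document}
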